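\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ULC}{\mathrm{ULC}}
\newcommand{\CPo}{\mathrm{CPo}}

\begin{document}

\begin{frontmatter}
\title{Necessary and sufficient conditions for the maximum entropy property
of discrete compound Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditions are determined under which the compound Poisson distribution
with intensity $\lambda$ and compounding distribution $Q$ has the largest
entropy among the $Q$-compounds of ultra-log-concave distributions with
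mean $\lambda$. Johnson, Kontoyiannis and Madiman, and then Yu, proved
this when the compound Poisson distribution is itself log-concave.
We remove that assumption. For log-concave $Q$, as soon as either
$\lambda$ or the entropy $H(Q)$ exceeds an absolute constant, the
property holds if and only if $h(\lambda)-\lambda h'(\lambda)\leq\lambda$,
where $h(\lambda)$ is the compound Poisson entropy. The resulting
threshold is $\lambda=H(Q)+O(\log H(Q))$, whereas the earlier condition
requires $\lambda$ to be at least of order $e^{H(Q)}$. For arbitrary $Q$
with a finite logarithmic moment there is a dichotomy: The property holds
for all large $\lambda$ if $Q$ has an exponential moment, and for no
$\lambda$ otherwise. Examples show that the criterion can fail when
$\lambda$ and $H(Q)$ are both small, and that the dichotomy can fail
without the logarithmic moment.
\end{abstract}
\end{frontmatter}

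\section{Introduction}

This work is motivated by the information-theoretic view of limit
theorems, in which a limit law is first identified as a maximizer of
entropy. For the Poisson distribution, Harremo\"es \cite{harremoes},
building on Shepp and Olkin \cite{shepp}, obtained such a
characterization relative to sums of independent Bernoulli variables.
Johnson \cite{johnson} extended it to all ultra-log-concave distributions
with a given mean.

The compound Poisson case was taken up by Johnson, Kontoyiannis and
Madiman \cite{jkm}. They compounded every ultra-log-concave distribution
of mean $\lambda$ with a fixed distribution $Q$, and showed that the
compound Poisson measure $\CPo(\lambda,Q)$ has the largest entropy in the
resulting class when $Q$ and $\CPo(\lambda,Q)$ are both log-concave.
They also showed that the conclusion can fail, and asked for necessary
and sufficient conditions on $\lambda$ and $Q$. Yu \cite{yu09} used the
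convex order to remove the assumption on $Q$. Later work has enlarged the
class of competitors, to negatively dependent counts
\cite{daly16,daly26} and, for the Poisson distribution, to several
dimensions \cite{chenwang}. To our knowledge, all existing results for
compound distributions require the maximizer to be log-concave.

Our first main result answers the question of \cite{jkm} for log-concave
$Q$, except when $\lambda$ and $H(Q)$ are both below an absolute constant.
The answer is a single inequality, which says that the entropy does not
increase, to first order, when mass is removed from the atom at zero.
It shows that the maximum entropy property sets in at an intensity
exponentially smaller than the one needed for log-concavity.

Our second main result makes no shape assumption. It states that, among
compounding distributions with a finite logarithmic moment, those for
which the maximum entropy property ever holds are exactly those with an
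exponential moment, and that for them it holds at all large intensities.

The proofs in \cite{jkm,yu09} use log-concavity to make a certain
cross-entropy a convex function of the number of summands. Here that
function need not be convex. The main tool is a quantitative form of the
convex order between an ultra-log-concave distribution and the Poisson,
under which approximate convexity near the mean is enough.

The results are stated in Section~2, and the comparison argument is
developed in Section~3. Sections~4 and~5 apply it to general and to
log-concave compounding distributions, respectively. Section~6 contains
two counterexamples, and Section~7 lists the questions that remain.

\section{Maximum Entropy Results}

We begin with the setting of \cite{jkm}. Logarithms are natural, $H$
denotes entropy, $D(\cdot\|\cdot)$ denotes relative entropy, and
$\Pi_\lambda$ is the Poisson mass function with mean $\lambda>0$.
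Throughout, $Q$ is a distribution on $\Nat=\{1,2,\ldots\}$ with
$H(Q)<\infty$, the variables $X,X_1,X_2,\ldots$ are independent with
distribution $Q$, and $S_y=X_1+\cdots+X_y$, with $S_0=0$. The mean and
variance of $Q$ are $\mu$ and $\sigma^2$.

\begin{definition}
A nonnegative sequence $f$ is {\em log-concave} if its support is an
interval of integers and $f(x)^2\geq f(x-1)f(x+1)$ for all $x$.
The class $\ULC(\lambda)$ of {\em ultra-log-concave} distributions with
mean $\lambda$ consists of those $P$ on $\Z_+=\{0,1,\ldots\}$ with mean
$\lambda$ for which $P/\Pi_\lambda$ is log-concave.
The {\em $Q$-compound} of $P$ is $C_QP=\sum_yP(y)Q^{*y}$. We write
$$p_\lambda=\CPo(\lambda,Q)=C_Q\Pi_\lambda,\qquad h(\lambda)=H(p_\lambda),$$
and say that $\CPo(\lambda,Q)$ has the {\em maximum entropy property} if
$$h(\lambda)=\max\big\{H(C_QP)\;:\;P\in\ULC(\lambda)\big\}.$$
\end{definition}

By \cite{jkm,yu09}, this property holds whenever $p_\lambda$ is
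log-concave. That requires $Q(1)>0$ and
\begin{equation}\label{eq:old}
\lambda\geq 2Q(2)/Q(1)^2 .
\end{equation}
For log-concave $Q$, these two conditions are also sufficient for the
log-concavity of $p_\lambda$; see \cite{hansen,yu09} and
\cite[Section~5]{jkm}.

The function $h$ is differentiable (Lemma~\ref{lem:h}), and we define
$$\Delta(\lambda)=\lambda-h(\lambda)+\lambda h'(\lambda).$$
The condition $\Delta(\lambda)\geq0$ is necessary for the maximum entropy
property, for every $\lambda$ and $Q$ (Proposition~\ref{prop:zero}).
Our first result gives the converse.

\begin{theorem}\label{thm:lc}
There is an absolute constant $C_0$ such that the following hold for
every log-concave distribution $Q$ on $\Nat$, with $H=H(Q)$.
\begin{enumerate}
\item[(a)] If $\max\{\lambda,H\}\geq C_0$, then $\CPo(\lambda,Q)$ has the
maximum entropy property if and only if
\begin{equation}\label{eq:crit}
h(\lambda)-\lambda h'(\lambda)\leq\lambda .
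\end{equation}
In that case $\Pi_\lambda$ is the only maximizer.
\item[(b)] If $H\geq C_0$, then $\Delta$ has exactly one zero
$\lambda^*(Q)$ in $(0,\infty)$, and the maximum entropy property holds if
and only if $\lambda\geq\lambda^*(Q)$. Moreover,
$$\lambda^*(Q)=H+\tfrac12\log H+\log\min\big\{\sqrt H,\mu/\sigma\big\}+O(1),$$
with an absolute implied constant.
\item[(c)] The maximum entropy property holds whenever
$\lambda\geq H+\log(1+H)+C_0$.
\end{enumerate}
\end{theorem}

To compare this with \eqref{eq:old}, note that a log-concave $Q$ with
$Q(1)>0$ and large entropy has $Q(2)\geq Q(1)/2$. The right side of
\eqref{eq:old} is then at least $1/\max_xQ(x)$, which is of order
$e^{H(Q)}$ by Lemma~\ref{lem:facts}. In particular, \eqref{eq:old} is not
necessary for the maximum entropy property, so the ``only if'' asserted
in \cite[Example~2.6]{jkm} applies only to log-concavity.

Our second result concerns general compounding distributions. Its
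hypothesis $E\log X<\infty$ already implies that $H(Q)<\infty$.

\begin{theorem}\label{thm:gen}
Let $Q$ be any distribution on $\Nat$ with $E\log X<\infty$.
\begin{enumerate}
\item[(a)] If $Ee^{tX}<\infty$ for some $t>0$, then for all sufficiently
large $\lambda$ the measure $\CPo(\lambda,Q)$ has the maximum entropy
property, and $\Pi_\lambda$ is the only maximizer.
\item[(b)] Otherwise, the maximum entropy property fails for every
$\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:main}
\begin{enumerate}
\item If $Q$ is geometric with mean $\mu$, then \eqref{eq:old} reads
$\lambda\geq2(\mu-1)$. As shown at the end of Section~5, the exact
threshold satisfies
$$\lambda^*(Q)=\log\mu+\tfrac12\log(4\pi\log\mu)+o(1),\qquad\mu\to\infty,$$
and, for every $\mu$, \eqref{eq:crit} is necessary and sufficient when
$\lambda\geq4$.
\item Theorem~\ref{thm:gen}(a) applies to every $Q$ with finite support,
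including those with $Q(1)=0$. It also applies to
$Q(x)\propto x^{-3}e^{-x}$. For this $Q$ no $p_\lambda$ is log-concave,
because $e^xp_\lambda(x)$ is summable but does not decay exponentially.
\item If $Q(x)\propto x^{-a}$ with $a>1$, or $Q(x)\propto e^{-\sqrt x}$,
then $\CPo(\lambda,Q)$ never has the maximum entropy property.
\end{enumerate}
\end{example}

It is natural to ask whether Theorem~\ref{thm:lc}(a) holds for all
$\lambda$ and all log-concave $Q$, and whether Theorem~\ref{thm:gen}
holds for all $Q$ of finite entropy. Both statements are false.

\begin{proposition}\label{prop:counter}
(a) If $Q$ is uniform on $\{2,3\}$ and $\lambda$ is small enough, then
$\Delta(\lambda)>0$ but the maximum entropy property fails.

(b) There are $\lambda>0$ and $Q$, with $H(Q)<\infty$ and
$E\log X=\infty$, such that $\CPo(\lambda,Q)$ has the maximum entropy
property.
\end{proposition}

\section{A Comparison Principle for Ultra-Log-Concave Distributions}

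Below, $c$ and $C$ denote positive constants whose values may change from
line to line. They are absolute unless stated otherwise.

\subsection{The cross-entropy}

As in \cite{jkm,yu09}, we compare entropies through the cross-entropy
with $p_\lambda$. Let
$$\varphi_\lambda(y)=E[-\log p_\lambda(S_y)],\qquad y\in\Z_+ .$$
Then $\varphi_\lambda(0)=\lambda$ and, since
$p_\lambda\geq\Pi_\lambda(y)Q^{*y}$,
\begin{equation}\label{eq:crude}
0\leq\varphi_\lambda(y)\leq-\log\Pi_\lambda(y)+H(S_y)
\leq-\log\Pi_\lambda(y)+yH(Q).
\end{equation}
In particular $\varphi_\lambda(y)=O(y\log y)$ for fixed $\lambda$ and $Q$.
For $P$ with finite variance,
\begin{equation}\label{eq:cross}
\begin{gathered}
H(C_QP)=\sum_yP(y)\varphi_\lambda(y)-D(C_QP\|p_\lambda),\\
0\leq D(C_QP\|p_\lambda)\leq D(P\|\Pi_\lambda),
\end{gathered}
\end{equation}
the last inequality by data processing. Define the smooth function
$\Phi_\lambda(\theta)=\sum_y\Pi_\theta(y)\varphi_\lambda(y)$.

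\begin{lemma}\label{lem:h}
For all $\theta,\lambda>0$,
\begin{equation}\label{eq:sandwich}
\Phi_\lambda(\theta)-\big(\theta\log(\theta/\lambda)-\theta+\lambda\big)
\leq h(\theta)\leq\Phi_\lambda(\theta).
\end{equation}
The function $h$ is concave and continuously differentiable, and
$h'(\lambda)=\Phi_\lambda'(\lambda)>0$. Also, $H(S_y)$ is concave in $y$.
\end{lemma}

\begin{proof}
Taking $P=\Pi_\theta$ in \eqref{eq:cross} gives \eqref{eq:sandwich}.
The two bounds differ by $O((\theta-\lambda)^2)$, so
$$h'(\lambda)=\Phi'_\lambda(\lambda)
=\sum_y\Pi_\lambda(y)[\varphi_\lambda(y+1)-\varphi_\lambda(y)]
=H(p_\lambda*Q)-H(p_\lambda)+D(p_\lambda*Q\|p_\lambda).$$
This is positive, because convolution does not decrease entropy and
$p_\lambda*Q\neq p_\lambda$. For independent $U,V,W$, data processing
gives the inequality of Kaimanovich and Vershik \cite{kv},
$$H(U+V+W)-H(V+W)\leq H(U+V)-H(V).$$
Hence the increments of $h$ and of $H(S_y)$ are nonincreasing. Finally,
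a monotone derivative is continuous.
\end{proof}

The next lemma is a classical sign-change argument; see
\cite[Lemma~XI.7.2]{ks} and \cite{yu10}.

\begin{lemma}\label{lem:sign}
Let $R$ be a nonnegative sequence on $\Nat$ or on $\Z_+$ with
$R/\Pi_\theta$ log-concave. Suppose that $\delta=R-\Pi_\theta$ satisfies
$\sum\delta(y)=\sum y\delta(y)=0$, the sums being over that set. For every
convex function $V$ on $\mathbb R$ of at most exponential growth, there
is an affine function $\ell$ such that
$$-\sum\delta(y)V(y)=\sum|\delta(y)|\,|V(y)-\ell(y)|\geq0 .$$
\end{lemma}

\begin{proof}
We may assume $\delta\neq0$. By log-concavity, $\{\delta>0\}$ is the set
of integers between two half-integers $y_-<y_+$, where a priori $y_+$ may
be infinite. It is finite, as otherwise $\sum(y-y_-)\delta(y)>0$. Let
$\ell$ agree with $V$ at $y_-$ and $y_+$. Then $\delta(V-\ell)\leq0$
everywhere, and $\sum\delta\ell=0$.
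\end{proof}

\subsection{The atom at zero}

The atom at zero is treated separately from the rest of the distribution.

\begin{definition}
Let $\mathcal R_\theta$ be the set of nonnegative sequences $R$ on $\Nat$
such that $R/\Pi_\theta$ is log-concave, $\sum_{y\geq1}R(y)=1-e^{-\theta}$
and $\sum_{y\geq1}yR(y)=\theta$. The pair $(\theta,Q)$ is {\em regular} if
$$\sum_{y\geq1}[R(y)-\Pi_\theta(y)]\varphi_\theta(y)\leq0
\qquad\mbox{for all }R\in\mathcal R_\theta .$$
\end{definition}

\begin{proposition}\label{prop:zero}
(a) If $\Delta(\lambda)<0$, the maximum entropy property fails.

(b) Suppose that $\lambda\geq4$, that $\Delta(\lambda)\geq0$, and that
$(\theta,Q)$ is regular for all $\theta\in[\lambda-1,\lambda]$. Then
$\Pi_\lambda$ is the unique maximizer of $H(C_QP)$ over $\ULC(\lambda)$.
\end{proposition}

\begin{proof}
For $\eta\geq0$, put
$$\theta=\frac{\lambda}{1+\eta},\qquad u=(1+\eta)e^{-\theta},\qquad
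P_\eta=(1+\eta)\Pi_\theta-\eta\I_{\{0\}} .$$
If $\eta\leq u$, then $P_\eta\in\ULC(\lambda)$. Since $Q$ is supported on
$\Nat$, the distribution $C_QP_\eta$ equals $(1+\eta)p_\theta$ on $\Nat$
and $u-\eta$ at zero. Therefore
\begin{equation}\label{eq:Heta}
H(C_QP_\eta)=(1+\eta)\big[h(\theta)-\log(1+\eta)\big]
+u\log u-(u-\eta)\log(u-\eta).
\end{equation}
This equals $h(\lambda)$ at $\eta=0$, and its derivative there is
$-\Delta(\lambda)$. That proves (a).

For (b), let $P\in\ULC(\lambda)$. Lemma~\ref{lem:sign} with
$V(y)=(1-y)_+$ gives $P(0)\leq e^{-\lambda}$. Define $\theta$ by
$$\frac{\theta}{1-e^{-\theta}}=\frac{\lambda}{1-P(0)}.$$
The left side is increasing in $\theta$ and at most $\theta+1$, so
$\lambda-1\leq\theta\leq\lambda$. With $\eta=\lambda/\theta-1$ we have
$P_\eta(0)=P(0)$, and the restriction of $P/(1+\eta)$ to $\Nat$ lies in
$\mathcal R_\theta$. Now
$$H(C_QP)+D(C_QP\|C_QP_\eta)
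=-P(0)\log P(0)+\sum_{y\geq1}P(y)\big[\varphi_\theta(y)-\log(1+\eta)\big].$$
By regularity, the right side does not decrease when $P$ is replaced by
$P_\eta$. Thus
\begin{equation}\label{eq:step1}
H(C_QP)+D(C_QP\|C_QP_\eta)\leq H(C_QP_\eta).
\end{equation}
By the concavity of $h$,
$(1+\eta)h(\theta)\leq(1+\eta)h(\lambda)-\eta\lambda h'(\lambda)$.
The second derivative of $t\log t$ is at least $1/u$ on $(0,u]$, so
$$u\log u-(u-\eta)\log(u-\eta)\leq\eta(1+\log u)-\frac{\eta^2}{2u}.$$
Substituting in \eqref{eq:Heta} and using $\lambda-\theta=\eta\theta$,
\begin{align*}
H(C_QP_\eta)-h(\lambda)
&\leq-\eta\Delta(\lambda)+\eta-\log(1+\eta)+\eta^2\theta-\frac{\eta^2}{2u}\\
&\leq-\eta\Delta(\lambda)-\eta^2\Big(\frac1{2u}-\theta-\frac12\Big).
\end{align*}
Here $\theta\geq3$ and $1+\eta\leq4/3$, so
$1/(2u)\geq3e^\theta/8>\theta+1/2$. Together with \eqref{eq:step1}, this
gives $H(C_QP)\leq h(\lambda)$. Equality forces $\eta=0$ and
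$C_QP=p_\lambda$, and then $P=\Pi_\lambda$ on comparing generating
functions.
\end{proof}

\subsection{Approximate convexity}

From now on we write $z=z(y)=(y-\theta)/\sqrt\theta$, and $\gamma$ is the
standard normal density. We use the following standard facts. As
$\theta\to\infty$, $\sqrt\theta\,\Pi_\theta(y)-\gamma(z)\to0$ uniformly in
$y$, and for $\theta\geq1$,
\begin{equation}\label{eq:poisson}
e^{-C(1+z^2)}\leq\sqrt\theta\,\Pi_\theta(y)\leq C,\qquad
\sum_y\Pi_\theta(y)e^{2|z|}\leq C .
\end{equation}
Let $V_L$ be the convex function equal to $z^2/2$ for $|z|\leq L$ and to
$L|z|-L^2/2$ for $|z|>L$. The next lemma is the quantitative form of
Lemma~\ref{lem:sign}. What matters is that both of its bounds are linear
in $\tau$, however small $\tau$ may be.

\begin{lemma}\label{lem:quant}
There are absolute constants $\theta_1$ and $L_0$ with the following
property. Let $\theta\geq\theta_1$ and $R\in\mathcal R_\theta$, and put
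$\delta=R-\Pi_\theta$ on $\Nat$ and $\tau=\sum\delta_+=\sum\delta_-$. Then
$$\sum\delta_+(y)e^{|z|}\leq C\tau,\qquad\mbox{and}\qquad
\sum\delta(y)V_L(z)\leq-c\tau\quad\mbox{for all }L\geq L_0 .$$
\end{lemma}

\begin{proof}
We prove the first bound together with the claim that one of the two
sequences $\delta_+,\delta_-$, which we call $\nu$, satisfies
\begin{equation}\label{eq:dom}
\nu(y)\leq C\tau\,\Pi_\theta(y)e^{|z|},\qquad y\geq1.
\end{equation}
Let $\tau_0=1/2400$. If $\tau\geq\tau_0$, then
$\delta_-\leq\Pi_\theta\leq\tau\Pi_\theta/\tau_0$. Also, by
Lemma~\ref{lem:sign},
$\sum\delta_+e^{|z|}\leq\sum Re^{|z|}\leq\sum\Pi_\theta e^{|z|}\leq C\tau/\tau_0$.

Suppose that $\tau<\tau_0$, and let $g=\log(R/\Pi_\theta)$, a concave
function. For large $\theta$, each of the ranges $z\in[-3,-2]$,
$z\in[-1,1]$ and $z\in[2,3]$ has $\Pi_\theta$-probability at least
$1/100$. As $\sum|\delta|=2\tau$, each contains a point at which
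$|R/\Pi_\theta-1|\leq200\tau$, and hence $|g|\leq400\tau$. Outside the
first two of these points, $g$ lies below the line through its values at
those two. Between them, it lies below the line through its values at the
last two. Consequently,
$$g(y)\leq1200\tau(1+|z|)\leq(1+|z|)/2,\qquad y\geq1 .$$
Since $e^g-1\leq g_+e^{g_+}$, this gives \eqref{eq:dom} for
$\nu=\delta_+$, and the first bound follows from \eqref{eq:poisson}.

For the second bound, note that $\nu$ has total mass $\tau$. By
\eqref{eq:dom} and \eqref{eq:poisson}, we can choose $L_0$ so that $\nu$
gives mass at most $\tau/4$ to $\{|z|>L_0\}$. We can then choose
$\epsilon>0$ and $\theta_1$ so that $\nu$ gives mass at most $\tau/8$ to
every $z$-interval of length $\epsilon$ in $[-L_0,L_0]$. Let $\ell$ be the
affine function given by Lemma~\ref{lem:sign} for $V_L(z)$. On
$[-L_0,L_0]$, the function $V_L-\ell$ is a quadratic in $z$ with leading
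coefficient $1/2$, so $|V_L-\ell|\geq\epsilon^2/8$ outside two intervals
of length $\epsilon$. Therefore
$-\sum\delta V_L\geq\sum\nu|V_L-\ell|\geq\tau\epsilon^2/16$.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $(\theta_j,Q_j)$ be a sequence with $\theta_j\to\infty$, and let
$\varphi_j$ be the corresponding cross-entropies. Suppose that there are
numbers $A_j$ and $\kappa>0$ such that, for $y\geq1$:
\begin{enumerate}
\item[(i)] $\varphi_j(y)-A_j-\kappa z^2/2\to0$, uniformly for bounded $z$;
\item[(ii)] for every $K>0$ there is $B_K$ such that, for all large $j$,
$\varphi_j(y)-A_j\geq K|z|-B_K$ for all $y$;
\item[(iii)] there is $B$ such that, for all large $j$,
$\varphi_j(y)-A_j\leq B(1+z^2)$ for all $y$.
\end{enumerate}
Then $(\theta_j,Q_j)$ is regular for all large $j$.
\end{proposition}

\begin{proof}
Fix $L\geq L_0$ and let $r_j(y)=\varphi_j(y)-A_j-\kappa V_L(z)$.
By (ii) with $K=\kappa L+1$, we have $r_j\geq0$ for $|z|\geq B_K$. On the
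remaining bounded range, (i) and $V_L(z)\leq z^2/2$ give $r_j\geq-o(1)$.
By (i) and (iii), $r_j\leq o(1)+\epsilon_Le^{|z|}$, where
$\epsilon_L=B\sup_{v\geq L}(1+v^2)e^{-v}$. The $o(1)$ terms are uniform
in $y$. So, for every $R\in\mathcal R_{\theta_j}$,
Lemma~\ref{lem:quant} yields
$$\sum\delta\varphi_j=\kappa\sum\delta V_L+\sum\delta_+r_j-\sum\delta_-r_j
\leq\big(-c\kappa+C\epsilon_L+o(1)\big)\tau .$$
It remains to choose $L$ with $C\epsilon_L<c\kappa$.
\end{proof}

Condition (ii) will be checked by exponential tilting. Let
$M(t)=Ee^{tX}$, $Q_t(x)=Q(x)e^{tx}/M(t)$ and
$p_{\theta,t}=\CPo(\theta M(t),Q_t)$, so that
\begin{equation}\label{eq:tilt}
-\log p_\theta(x)=tx-\theta(M(t)-1)-\log p_{\theta,t}(x).
\end{equation}

\begin{lemma}\label{lem:tilt}
Suppose that there are $\epsilon,B>0$, independent of $j$, such that the
pairs $(\theta,Q)=(\theta_j,Q_j)$ satisfy
$$M(t)\leq1+\mu t+B\mu^2t^2,\qquad
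\max_{x\geq1}p_{\theta,t}(x)\leq Be^{-A_j}$$
whenever $\mu|t|\leq\epsilon$. Then condition (ii) holds.
\end{lemma}

\begin{proof}
Take $x=S_y$ and $\mu t=K\,\mathrm{sgn}(z)/\sqrt\theta$ in \eqref{eq:tilt},
which is allowed for large $j$. Taking expectations gives
$\varphi_j(y)-A_j\geq K|z|-BK^2-\log B$.
\end{proof}

In the next two sections we write
$\zeta=\zeta(x)=(x/\mu-\theta)/\sqrt\theta$. Thus $\zeta(S_y)$ has mean
$z$ and variance $y\sigma^2/(\theta\mu^2)$.

\section{Maximum Entropy Property for General Compounding Distributions}

Here we prove Theorem~\ref{thm:gen}. Constants in this section may
depend on $Q$. Dividing $X$ by a constant does not change any entropy, so
we assume that the support of $Q$ has greatest common divisor $1$. The
additive semigroup it generates then contains all integers from some
$x_0$ on, and it is generated by a finite subset $F$ of the support. Let
$q=\min_{x\in F}Q(x)$. If $x=x_1+\cdots+x_n$, then
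$p_\theta(x)\geq\Pi_\theta(n)\prod_iQ(x_i)$, and so
\begin{equation}\label{eq:rep}
-\log p_\theta(x)\leq\theta+n\log_+(n/\theta)-\sum_{i=1}^n\log Q(x_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
We use the classical saddlepoint approximation; cf.\ \cite{jensen}. Fix
$t_0>0$ with $M(2t_0)<\infty$, and let $|t|\leq t_0$. The characteristic
function of $p_{\theta,t}$ is
$\exp\{\theta\sum_xQ(x)e^{tx}(e^{i\omega x}-1)\}$. Since $F$ has greatest
common divisor $1$, its modulus is at most $e^{-c\theta\omega^2}$ for
$|\omega|\leq\pi$. Fourier inversion gives
$\max_xp_{\theta,t}(x)\leq C/\sqrt\theta$. If the mean $\theta M'(t)$ is an
integer $x$, then inversion and dominated convergence give
$$p_{\theta,t}(x)=\frac{1+o(1)}{\sqrt{2\pi\theta M''(t)}},\qquad\theta\to\infty,$$
uniformly in $t$. These means cover a range $|x-\theta\mu|\leq\epsilon\theta$.
On that range, by \eqref{eq:tilt},
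$$-\log p_\theta(x)=\theta I(x/\theta)+\tfrac12\log(2\pi\theta M''(t))+o(1),$$
where $I(M'(t))=tM'(t)-M(t)+1$. The function $I$ is smooth, with
$I(\mu)=I'(\mu)=0$ and $I''(\mu)=1/EX^2$. Put
$A=\frac12\log(2\pi\theta EX^2)$ and $\kappa=\mu^2/EX^2$. Then
\begin{equation}\label{eq:local}
-\log p_\theta(x)-A-\kappa\zeta^2/2\to0
\end{equation}
uniformly for bounded $\zeta$, and for large $\theta$,
\begin{equation}\label{eq:global}
|\log p_\theta(x)+A|\leq C(1+\zeta^2)
\end{equation}
on the range above. In fact \eqref{eq:global} holds on the whole support
of $p_\theta$. Indeed, $p_\theta\leq Ce^{-A}$ everywhere. If
$|x-\theta\mu|>\epsilon\theta$, we write $x$ as a sum of at most $x$
elements of $F$, and \eqref{eq:rep} gives
$-\log p_\theta(x)\leq C(\theta+x^2/\theta)\leq C\zeta^2$.

Now take $x=S_y$. Condition (iii) of Proposition~\ref{prop:reg} follows
from \eqref{eq:global}. For bounded $z$ the fourth moment of $\zeta(S_y)$
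is bounded, so \eqref{eq:local} and \eqref{eq:global} give condition (i),
with the constant $A+\kappa\sigma^2/(2\mu^2)$. Condition (ii) follows from
Lemma~\ref{lem:tilt}. Hence $(\theta,Q)$ is regular for all large $\theta$.

Finally, a distribution on $\Z_+$ with mean $m$ has entropy at most
$1+\log(1+m)$. Since $h'>0$, we get
$\Delta(\lambda)\geq\lambda-1-\log(1+\lambda\mu)>0$ for large $\lambda$,
and Proposition~\ref{prop:zero} applies.
\end{proof}

For part (b), we first show that a heavy tail makes the cross-entropy
sublinear along a subsequence.

\begin{lemma}\label{lem:sublinear}
If $E\log X<\infty$ and $Q$ has no exponential moment, then
$\liminf_{y\to\infty}\varphi_\lambda(y)/y=0$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
If $\mu<\infty$, choose integers $a\to\infty$ with $-\log Q(a)=o(a)$. If
$\mu=\infty$, choose them with $Q(a)\geq a^{-3}$. Let
$\mu_a=E[X\I_{\{X\leq\sqrt a\}}]\leq\min\{\mu,\sqrt a\}$. In both cases
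\begin{equation}\label{eq:a}
\mu_a\big(\log a-\log Q(a)\big)=o(a).
\end{equation}
Take $y=a^2$, and let $S'$ be the sum of those $X_i$, $i\leq y$, that are
at most $\sqrt a$. We can write $S'=ka+r$, where $0\leq k\leq S'/a$ and
$r<a+x_0$ is a sum of at most $r$ elements of $F$. Keeping the larger
$X_i$ as they are, we obtain a representation of $S_y$ with at most $3a^2$
terms, for large $a$. Applying \eqref{eq:rep} and taking expectations,
\begin{align*}
\varphi_\lambda(y)\leq\lambda
&+\Big(\frac{y\mu_a}{a}+a+x_0+y\Pr\{X>\sqrt a\}\Big)\log\frac{3a^2}{\lambda}
-\frac{y\mu_a}{a}\log Q(a)\\
&-(a+x_0)\log q+yE\big[-\log Q(X)\,\I_{\{X>\sqrt a\}}\big].
\end{align*}
Every term is $o(y)$. This follows from \eqref{eq:a}, from
$H(Q)<\infty$, and from
$\Pr\{X>\sqrt a\}\log a\leq2E[\log X\,\I_{\{X>\sqrt a\}}]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
Fix $\lambda$, and let $k\to\infty$ along a sequence with
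$\varphi_\lambda(k)=o(k)$. Write $\pi_k=\Pi_\lambda(k)$. Let
$P=(1+\eta)\Pi_\theta\I_{\{y<k\}}$ be $\Pi_\theta$ conditioned on
$\{y<k\}$, which is ultra-log-concave. Its mean is
$\theta[1-(1+\eta)\Pi_\theta(k-1)]$. This is less than $\lambda$ at
$\theta=\lambda$, and equals $\lambda+(1+o(1))k\pi_k$ at
$\theta=\lambda+2k\pi_k$. We may therefore choose $\theta$ between these
values so that $P\in\ULC(\lambda)$. Then $\Pi_\theta(k)=(1+o(1))\pi_k$,
$\eta=O(\pi_k)$, and
\begin{equation}\label{eq:trunc}
D(P\|\Pi_\lambda)=\log(1+\eta)+\lambda-\theta+\lambda\log(\theta/\lambda)\leq\eta .
\end{equation}
Let $\psi(y)=\varphi_\lambda(y)-h(\lambda)-h'(\lambda)(y-\lambda)$. By
Lemma~\ref{lem:h} and \eqref{eq:crude},
$$\sum_{y\geq0}\Pi_\theta(y)\psi(y)=O((\theta-\lambda)^2)=O(k^2\pi_k^2),\qquad
\sum_{y>k}\Pi_\theta(y)|\psi(y)|=O(\pi_k\log k),$$
while $\psi(k)=-(1+o(1))h'(\lambda)k$. By \eqref{eq:cross},
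$$H(C_QP)-h(\lambda)\geq\sum_yP(y)\psi(y)-\eta=(1+o(1))\,h'(\lambda)\,k\pi_k,$$
which is positive for large $k$.
\end{proof}

\section{Maximum Entropy Property for Log-Concave Compounding Distributions}

For Theorem~\ref{thm:lc} the estimates must be uniform in $Q$. The
Gaussian approximation of Section~4 is not uniform: If $\sigma\sqrt\theta$
is small compared with $\mu$, then $p_\theta$ has a separate peak for each
number of summands. We work directly with the mixture defining
$p_\theta$, and show that the effect of these peaks on
$\varphi_\theta(y)$ is asymptotically independent of $y$.

The following facts are standard, cf.\ \cite{bmm}; a proof is included in
the appendix.

\begin{lemma}\label{lem:facts}
Let $U$ have a log-concave mass function $f$ on $\Z$, with mean $m_f$ and
standard deviation $s_f$, and put $w_f=1+s_f$. Then:
\begin{enumerate}
\item[(a)] $\max f\geq c/w_f$ and $f(x)\leq(C/w_f)\exp(-c|x-m_f|/w_f)$.
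\item[(b)] $E\log^2(w_ff(U))\leq C$. In particular, $H(f)=\log w_f+O(1)$.
\item[(c)] $E|U-m_f|^3\leq Cs_f^2w_f$. If $m$ is an integer nearest to
$m_f$, then $\Pr\{U\neq m\}\leq E|U-m|\leq2s_f^2$.
\item[(d)] If $f$ is supported on $\Nat$, then $w_f\leq Cm_f$.
\end{enumerate}
\end{lemma}

Let $Q$ be log-concave, so that every $Q^{*n}$ is log-concave as well.
Suppose that $Q$ and $n$ vary with $n\to\infty$ and
$\sigma\sqrt n\to\infty$. By part (c), Lyapunov's condition holds, so
$S_n$ is asymptotically normal. By a lemma of Bender
\cite[Lemma~2]{bender}, asymptotically normal log-concave distributions
whose variances tend to infinity satisfy the local limit theorem. Thus
\begin{equation}\label{eq:llt}
\sup_x\Big|\sigma\sqrt n\,Q^{*n}(x)-\gamma\Big(\frac{x-n\mu}{\sigma\sqrt n}\Big)\Big|\to0 .
\end{equation}

For $\theta\geq1$, define
$$s=\sigma\sqrt\theta,\quad w=1+s,\quad b=\min\{w,\mu\},\quad
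\rho=\frac wb,\quad A(\theta)=\log(b\sqrt\theta).$$
By part (d), $\rho=\max\{1,w/\mu\}\leq C\sqrt\theta$. Roughly, $\rho$ is
the number of values of $n$ that contribute to $p_\theta(x)$. For $x\geq1$,
we write
$$\tilde p(x):=e^{A(\theta)}p_\theta(x)=\sum_{n\geq1}T_n(x),\qquad
T_n(x)=b\sqrt\theta\,\Pi_\theta(n)Q^{*n}(x).$$

\begin{lemma}\label{lem:upper}
For $\theta/2\leq n\leq2\theta$ we have
$T_n(x)\leq(C/\rho)\exp(-c|x-n\mu|/w)$. The remaining terms sum to at
most $C\theta e^{-c\theta}$. In particular, $\tilde p(x)\leq C$ for all
$x\geq1$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:facts}(a) and
\eqref{eq:poisson}, and its sum over $n$ is at most
$(C/\rho)(1+w/\mu)\leq C$. For the other $n\geq1$, use
$Q^{*n}(x)\leq\max Q\leq C/(1+\sigma)\leq C\sqrt\theta/b$. Their total
$\Pi_\theta$-probability is at most $2e^{-c\theta}$.
\end{proof}

The next proposition contains the main estimates.

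\begin{proposition}\label{prop:lc}
Let $\theta_j\to\infty$ and let the $Q_j$ be log-concave. Along a
subsequence, conditions (i)--(iii) of Proposition~\ref{prop:reg} hold with
$A_j=A(\theta_j)+\alpha$, for some constants $\alpha$ and $\kappa>0$.
\end{proposition}

\begin{proof}
We drop the index $j$. Passing to a subsequence, assume that
$\sigma/\mu\to r<\infty$, that $s/\mu\to\beta\in[0,\infty]$, and that $s$
either tends to infinity or is bounded. Note that $\rho\to\infty$ if
$\beta=\infty$, and that $\rho$ is bounded otherwise. Constants may
depend on the subsequence.

{\em Condition (ii).} By Lemma~\ref{lem:facts}(a) and (d),
$Ee^{cX/\mu}\leq C$. So, if $\mu|t|$ is below a small constant, then
$M(t)\leq1+\mu t+C\mu^2t^2$, $1/2\leq M(t)\leq2$, and the mean of $Q_t$ is
at least $\mu/2$. By parts (c) and (d),
$$E[(X_1-X_2)^2(X_1+X_2)]=4\mu\sigma^2+2E(X-\mu)^3\leq C\mu\sigma^2 .$$
Using $e^v\geq1-|v|$, the variance of $Q_t$ is therefore
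$$\frac{E[(X_1-X_2)^2e^{t(X_1+X_2)}]}{2M(t)^2}
\geq\frac{(2-C\mu|t|)\sigma^2}{8}\geq\frac{\sigma^2}{8}$$
for small $\mu|t|$. Since $Q_t$ is log-concave, Lemma~\ref{lem:upper}
applied to $(\theta M(t),Q_t)$ gives $p_{\theta,t}(x)\leq Ce^{-A(\theta)}$
for $x\geq1$. Now apply Lemma~\ref{lem:tilt}.

{\em Condition (iii).} Let $y\geq1$ and $w_y=1+\sigma\sqrt y$. We claim
that, on the support of $Q^{*y}$,
\begin{equation}\label{eq:envelope}
|\log\tilde p(x)|\leq C(1+z^2+\zeta^2)+|\log(w_yQ^{*y}(x))| .
\end{equation}
In view of Lemma~\ref{lem:upper}, only a lower bound on $\tilde p$ is
needed. From $\tilde p\geq T_y$, \eqref{eq:poisson} and $w_y/w\leq1+|z|$,
$$-\log\tilde p(x)\leq C(1+z^2)+\log\rho+|\log(w_yQ^{*y}(x))| .$$
This proves the claim if $\rho$ is bounded, and also if
$|\zeta|\geq\sqrt\theta/2$, because $\rho\leq C\sqrt\theta$. In the
remaining case, $\rho\to\infty$, $b=\mu$, $s\to\infty$ and
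$\theta/2<x/\mu<3\theta/2$. There are at least $\rho/2$ integers $n$ with
$x/\mu\leq n\leq x/\mu+\rho$. For each of them $|x-n\mu|\leq w$, so that
$Q^{*n}(x)\geq c/w$ by \eqref{eq:llt}; also $|z(n)|\leq|\zeta|+C$. Hence
$T_n(x)\geq\rho^{-1}e^{-C(1+\zeta^2)}$, and summing proves
\eqref{eq:envelope}.

Since $w_y\leq C\mu\sqrt y$, Lemma~\ref{lem:facts}(a) gives
$E\zeta(S_y)^4\leq C(z^4+y^2/\theta^2)\leq C(1+z^4)$. With part (b) and
\eqref{eq:envelope}, we obtain
\begin{equation}\label{eq:L2}
\big(E\log^2\tilde p(S_y)\big)^{1/2}\leq C(1+z^2).
\end{equation}
As $\varphi_\theta(y)-A(\theta)=E[-\log\tilde p(S_y)]$, condition (iii)
follows.

{\em Condition (i).} Let $y=y_j$ be any sequence along which $z$
converges, and denote the limit again by $z$. By the uniform
integrability in \eqref{eq:L2}, it suffices to show that
$-\log\tilde p(S_y)$ converges in distribution to a variable with mean
$\alpha+\kappa z^2/2$, where $\alpha$ and $\kappa$ do not depend on the
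choice of $y_j$. Write $n=y+k$. When $|x-y\mu|/w$ is bounded,
Lemma~\ref{lem:upper} shows that the terms with $|k|>L\rho$ contribute
$O(e^{-cL})+o(1)$ to $\tilde p(x)$. This justifies the termwise limits
below. Let $G$ be a standard normal variable.

{\em Case 1: $\beta=\infty$.} Here $b=\mu$ and $(S_y-y\mu)/s$ converges in
distribution to $G$. Suppose that $(x-y\mu)/s\to g$, and put $v=k\mu/s$.
By \eqref{eq:llt}, $T_{y+k}(x)=(\mu/s)[\gamma(z+rv)\gamma(g-v)+o(1)]$,
uniformly for bounded $v$. So $\tilde p(x)$ is a Riemann sum, and
$$\tilde p(x)\to\int\gamma(z+rv)\gamma(g-v)\,dv
=\frac1{\sqrt{1+r^2}}\,\gamma\Big(\frac{z+rg}{\sqrt{1+r^2}}\Big).$$
Substituting $G$ for $g$ gives
\begin{equation}\label{eq:case1}
\varphi_\theta(y)-A(\theta)\to\tfrac12\log(2\pi(1+r^2))+\frac{z^2+r^2}{2(1+r^2)},
\end{equation}
which has the required form with $\kappa=1/(1+r^2)$.

{\em Case 2: $\beta<\infty$ and $s\to\infty$.} Again $(S_y-y\mu)/s$
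converges to $G$. If $(x-y\mu)/s\to g$, then \eqref{eq:llt} gives
$$\tilde p(x)\to\frac{\gamma(z)}{\max\{1,\beta\}}\sum_{k\in\Z}\gamma(g-k/\beta),$$
where only $k=0$ is present if $\beta=0$. The limit is $\gamma(z)$ times a
positive continuous function of $g$ alone, so (i) holds with $\kappa=1$.

{\em Case 3: $s$ is bounded.} Let $m$ be an integer nearest to $\mu$, and
put $\xi_n=S_n-nm$. By Lemma~\ref{lem:facts}(c),
$E|\xi_{\lfloor\theta\rfloor}|\leq2s^2$. Pass to a further subsequence along
which $\xi_{\lfloor\theta\rfloor}$ converges in distribution to a mass
function $f$, $b\to b_\infty\in[1,\infty)$, and
$m\to m_\infty\in\Nat\cup\{\infty\}$. If $n=\theta+O(\sqrt\theta)$, then
$\xi_n$ has the same limit, since
$\Pr\{\xi_n\neq\xi_{\lfloor\theta\rfloor}\}\leq2\sigma^2|n-\lfloor\theta\rfloor|\to0$.
Also, $y|\mu-m|\leq2\sigma^2y$ is bounded. Hence, for each fixed integer $u$,
$$\tilde p(ym+u)\to\gamma(z)\,b_\infty\sum_{k\in\Z}f(u-km_\infty),$$
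where only $k=0$ is present if $m_\infty=\infty$. The sum is positive on
the support of $f$ and does not involve $z$. As $S_y=ym+\xi_y$,
condition (i) holds with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
There are absolute constants $\theta_0$ and $C$ such that, for all
$\theta\geq\theta_0$ and all log-concave $Q$:
\begin{gather}
(\theta,Q)\mbox{ is regular};\label{eq:u1}\\
|\varphi_\theta(y)-A(\theta)|\leq C(1+z^2)\quad\mbox{for all }y\geq1;\label{eq:u2}\\
\Phi_\theta''(\theta)>0\quad\mbox{if }A(\theta)\leq2\theta .\label{eq:u3}
\end{gather}
Indeed, a sequence of counterexamples with $\theta_j\to\infty$ (and with
$C\to\infty$, in the case of \eqref{eq:u2}) would have a subsequence as in
Proposition~\ref{prop:lc}. Along it, \eqref{eq:u1} holds eventually by
Proposition~\ref{prop:reg}, and \eqref{eq:u2} holds by (ii) and (iii). For
\eqref{eq:u3}, the same two conditions and (i) give
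$$\theta\,\Phi_\theta''(\theta)
=\sum_{y\geq0}\Pi_\theta(y)\Big(z^2-1-\frac z{\sqrt\theta}\Big)\big(\varphi_\theta(y)-A_j\big)
\to\frac\kappa2E[(G^2-1)G^2]=\kappa>0,$$
the term $y=0$ being $O(\theta^2e^{-\theta})$.

By \eqref{eq:u1} and Proposition~\ref{prop:zero}, the equivalence and the
uniqueness in (a) hold for all $\lambda\geq\max\{4,\theta_0+1\}$. The rest
of the proof is a study of the sign of $\Delta$.

{\em Large $\lambda$.} By \eqref{eq:u2},
$h(\theta)=(1-e^{-\theta})A(\theta)+O(1)$ for $\theta\geq\theta_0$. Also
$A\geq0$ and $0\leq A(\lambda)-A(\lambda/2)\leq\log2$. By the concavity
of $h$, for $\lambda\geq2\theta_0$,
$$0<\lambda h'(\lambda)\leq2[h(\lambda)-h(\lambda/2)]\leq2e^{-\lambda/2}A(\lambda)+C .$$
Thus $\Delta(\lambda)=\lambda-A(\lambda)+O(1+e^{-\lambda/2}A(\lambda))$. We
can therefore fix an absolute $\lambda_0\geq\max\{4,2\theta_0\}$ such that,
for $\lambda\geq\lambda_0$, we have $\Delta(\lambda)<0$ if
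$A(\lambda)\geq2\lambda$, and
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=\lambda-A(\lambda)+O(1)\qquad\mbox{if }A(\lambda)\leq2\lambda .
\end{equation}
By Lemma~\ref{lem:facts}(b),
$A(\lambda)\leq\log\lambda+\log(1+\sigma)\leq\log\lambda+H+C$. So
$\Delta(\lambda)>0$ whenever $\lambda\geq H+\log(1+H)+C_0$, if $C_0$ is
large enough. This proves (c).

The function $2\lambda-A(\lambda)$ is increasing for $\lambda\geq1$, so
$J=\{\lambda\geq\lambda_0:A(\lambda)\leq2\lambda\}$ is a half-line. Let
$\tilde h(\theta)=h(\theta)+\theta\log\theta$. By \eqref{eq:sandwich},
$$\tilde h(\theta)\geq\Phi_\lambda(\theta)+\theta(1+\log\lambda)-\lambda,$$
with equality at $\theta=\lambda$. By \eqref{eq:u3}, at each point of $J$
the function $\tilde h$ is thus touched from below by a function with
positive second derivative. It follows that $\tilde h$ minus an affine
function has no interior local maximum in $J$, so $\tilde h$ is strictly
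convex on $J$. Therefore
$\Delta(\lambda)=\lambda\tilde h'(\lambda)-\tilde h(\lambda)$ is strictly
increasing on $J$.

{\em Bounded $\lambda$.} We show that $\Delta<0$ on $(0,\lambda_0]$ when
$H$ exceeds an absolute constant. For a sequence $f$ of polynomial growth,
let $\nabla^2f(y)=f(y+2)-2f(y+1)+f(y)$ and
\begin{equation}\label{eq:Lambda}
\Lambda[f]=f(0)-\sum_y\Pi_\lambda(y)(1+\lambda-y)f(y)
=\int_0^\lambda\theta\sum_y\Pi_\theta(y)\nabla^2f(y)\,d\theta .
\end{equation}
The second equality is Taylor's formula for
$\theta\mapsto\sum_y\Pi_\theta(y)f(y)$. By Lemma~\ref{lem:h},
$\Delta(\lambda)=\Lambda[\varphi_\lambda]$.

Take $f(y)=-\log\Pi_\lambda(y)+H(S_y)$, and let $N\sim\Pi_\lambda$ be
independent of the $X_i$. By \eqref{eq:crude}, $f-\varphi_\lambda$ is
nonnegative, and it vanishes at zero. Its $\Pi_\lambda$-mean is the
conditional entropy $H(N|S_N)$. Since $S_N$ determines whether $N=0$,
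this is at most $\Pr\{N>0\}$ times the entropy of $N$ given $N>0$, and
hence at most $C\lambda$ for $\lambda\leq\lambda_0$. Consequently,
$$\Delta(\lambda)\leq\Lambda[f]+\lambda H(N|S_N)\leq\Lambda[f]+C\lambda^2 .$$
The concavity of $H(S_y)$ gives $\nabla^2f(y)\leq\log2$ for all $y$, and
Lemma~\ref{lem:facts}(b) gives $\nabla^2f(0)=\log2+H(S_2)-2H\leq C-H$. By
\eqref{eq:Lambda}, $\Delta(\lambda)\leq\lambda^2(C-e^{-\lambda_0}H/2)$,
which is negative for large $H$.

For such $H$ and $\lambda\leq\lambda_0$, both \eqref{eq:crit} and the
maximum entropy property fail, by Proposition~\ref{prop:zero}(a). This
completes the proof of (a). Moreover, $\Delta$ is continuous, negative up
to and including the left endpoint of $J$, and strictly increasing to
infinity on $J$. So it has a unique zero $\lambda^*$, and
$\lambda^*=A(\lambda^*)+O(1)$ by \eqref{eq:Delta}. Since
$\log\sigma=H+O(1)$ for large $H$, this reads
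$$\lambda^*=H+\tfrac12\log\lambda^*+\log\min\{\sqrt{\lambda^*},\mu/\sigma\}+O(1).$$
As $\mu/\sigma\geq c$, the ratio $\lambda^*/H$ is bounded above and below,
and (b) follows.
\end{proof}

We can now justify the first part of Example~\ref{ex:main}. If $Q$ is
geometric, then $p_\theta$ is log-concave on $\Nat$ for every $\theta$; see
the proof of \cite[Theorem~5.3]{jkm}. Hence $\varphi_\theta$ is convex on
$\Nat$, and every pair $(\theta,Q)$ is regular by Lemma~\ref{lem:sign}.
Proposition~\ref{prop:zero} then shows that \eqref{eq:crit} is exact for
$\lambda\geq4$. As $\mu\to\infty$, Case~1 applies with $r=1$. Averaging
\eqref{eq:case1} over $y$, with the help of \eqref{eq:u2}, gives
$h(\theta)=\frac12\log(4\pi e\theta\mu^2)+o(1)$ for
$\lambda^*/2\leq\theta\leq2\lambda^*$. By concavity,
$\lambda^*h'(\lambda^*)\to1/2$. Thus
$\lambda^*=\frac12\log(4\pi\lambda^*\mu^2)+o(1)$, which yields the stated
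expansion.

\section{Two Counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(a)]
Let $\lambda\to0$, and put $L=\log(1/\lambda)$ and
$\psi(y)=\varphi_\lambda(y)-\lambda-y\log(2/\lambda)$. The values of
$e^\lambda p_\lambda(x)$ at $x=2,3,4,5,6$ are
$$\frac\lambda2,\quad\frac\lambda2,\quad\frac{\lambda^2}8,\quad
\frac{\lambda^2}4,\quad\frac{\lambda^2}8+\frac{\lambda^3}{48},$$
and at $x=7,8,9$ they are of exact order $\lambda^3$. As
$\Pr\{S_3=6\}=1/8$,
$$\psi(0)=\psi(1)=0,\qquad\psi(2)=\tfrac12\log2+O(\lambda),\qquad
\psi(3)=-L/8+O(1).$$
By \eqref{eq:crude}, $|\psi(y)|\leq Cy(L+\log y)$ for $y\geq1$. The
functional in \eqref{eq:Lambda} vanishes on affine sequences, so
$$\Delta(\lambda)=\Lambda[\psi]=\tfrac14\lambda^2\log2+O(\lambda^3L)>0 .$$
Now let $P=(1+\eta)\Pi_\theta\I_{\{y\leq2\}}$ be the truncated Poisson
distribution with mean $\lambda$. Then $\theta=\lambda+O(\lambda^3)$,
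$\eta=O(\lambda^3)$ and $P(2)-\Pi_\lambda(2)=O(\lambda^4)$. By
\eqref{eq:cross} and the calculation in \eqref{eq:trunc},
$$H(C_QP)-h(\lambda)\geq\sum_y[P(y)-\Pi_\lambda(y)]\psi(y)-\eta
=\frac{\lambda^3L}{48}+O(\lambda^3)>0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(b)]
For large $\lambda$, let $q_0=1-\lambda^{-3}$ and $q_k=\lambda^{-3}2^{-k}$
for $k\geq1$. Choose increasing integers $r_0<r_1<\cdots$ with
$$r_{k-1}\geq(\lambda/q_k)\exp(1+1/q_k),\qquad k\geq1 .$$
Put $a_0=1$, $a_{k+1}=r_ka_k$ and $Q(a_k)=q_k$. Then
$H(Q)=O(\lambda^{-3}\log\lambda)$. Also $q_k\log a_k\geq1$ for $k\geq1$, so
$E\log X=\infty$. Let $\theta\in[\lambda-1,\lambda]$.

Expand $x=\sum_kd_ka_k$ with digits $0\leq d_k<r_k$, and let
$n(x)=\sum_kd_k$. Carrying reduces the number of terms, so every
representation of $x$ as a sum of support points has at least $n(x)$
terms. By the Chernoff bound for the Poisson distribution,
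$-\log p_\theta(x)\geq I(n(x))$, where $I(v)=v\log(v/\theta)-v+\theta$ for
$v\geq\theta$ and $I(v)=0$ otherwise. The function $I$ is convex and
nondecreasing, so $\varphi_\theta(y)\geq I(En(S_y))$.

If $y<r_k$, the summands of size at most $a_k$ add up to less than
$a_{k+1}$. The digit $d_k$ of $S_y$ is then at least the number of
summands equal to $a_k$. Hence $En(S_y)\geq y$ for $y<r_0$, and
$En(S_y)\geq yq_k$ for $r_{k-1}\leq y<r_k$. By the choice of the $r_k$,
it follows that
$$\varphi_\theta(y)\geq y\qquad\mbox{for all }y\geq9\lambda .$$
For $y<9\lambda$ we have $y<a_1$, so $p_\theta(y)\leq\Pi_\theta(y)$ and
$\Pr\{S_y=y\}=q_0^y$. Together with \eqref{eq:crude}, this gives
$$-q_0^y\log\Pi_\theta(y)\leq\varphi_\theta(y)\leq-\log\Pi_\theta(y)+yH(Q).$$
Thus $\varphi_\theta(y)=-\log\Pi_\theta(y)+o(1)$ uniformly for
$y<9\lambda$, as $\lambda\to\infty$.

These estimates verify the conditions of Proposition~\ref{prop:reg}, with
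$A=\frac12\log(2\pi\theta)$ and $\kappa=1$. For (ii) on $y<9\lambda$, use
Lemma~\ref{lem:tilt} for the point mass at $1$; for (iii), use
\eqref{eq:crude} and \eqref{eq:poisson}. So, for large $\lambda$, the pair
$(\theta,Q)$ is regular for all $\theta\in[\lambda-1,\lambda]$. Finally,
$h(\lambda)\leq H(\Pi_\lambda)+\lambda H(Q)<\lambda$, so
$\Delta(\lambda)>0$, and Proposition~\ref{prop:zero} applies.
\end{proof}

\section{Extensions and Conclusions}

The results above identify two obstructions to the maximum entropy
property: the atom at zero, and a heavy tail. For log-concave $Q$, the
first is the only one once $\lambda$ or $H(Q)$ is large. For a fixed $Q$
with a finite logarithmic moment, the second is the only one once
$\lambda$ is large.

They do not give a criterion for every pair $(\lambda,Q)$. For
log-concave $Q$, the region $\max\{\lambda,H(Q)\}<C_0$ is not settled, and
there the sufficient condition of \cite{jkm,yu09} retains its value.
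Proposition~\ref{prop:counter}(a) shows that a complete answer in this
region must take account of arithmetic coincidences such as $2+2+2=3+3$.
We do not know whether \eqref{eq:crit} is sufficient for all $\lambda$
when $Q$ is log-concave and nonincreasing. The constant $C_0$ comes from a
compactness argument and has not been computed. It would also be of
interest to locate the threshold in Theorem~\ref{thm:gen}(a) for general
$Q$, and to find corresponding criteria for the compound binomial
measures studied in \cite{jkm}.

\appendix
\section{Proof of Lemma~\ref{lem:facts}}

Let $f_*=f(x_*)$ be the maximum of $f$, and let
$d=\lceil e/f_*\rceil\leq4/f_*$. Unimodality gives
$f(x_*\pm d)\leq1/d\leq f_*/e$, and then log-concavity gives
$f(x)\leq ef_*e^{-|x-x_*|/d}$. Hence $|m_f-x_*|\leq C/f_*$ and
$w_f\leq C/f_*$. Conversely, Chebyshev's inequality gives
$(4s_f+1)f_*\geq3/4$. So $f_*$ is of exact order $1/w_f$, and (a) follows.

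For (b), use $\log^2v\leq C(1+v^{-1/2})$ for bounded $v>0$, together with
$E(w_ff(U))^{-1/2}=\sum_x(f(x)/w_f)^{1/2}\leq C$, which follows from (a).

For (c), we have $|m-m_f|\leq|U-m_f|$, so $|m-m_f|\leq s_f$ and
$E|U-m|\leq E(U-m)^2\leq2s_f^2$. If $s_f\geq1/4$, the bound on the third
moment follows from (a). Otherwise $f(m)\geq7/8$ and
$f(m\pm1)/f(m)\leq3s_f^2$. Log-concavity then gives
$f(m\pm k)\leq(3s_f^2)^k$, so $E|U-m|^3\leq Cs_f^2$, and the bound follows.

For (d), $\Pr\{U\leq1/(2f_*)\}\leq1/2$, so $m_f\geq1/(4f_*)\geq cw_f$.
\hfill$\Box$

\end{document}
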